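# Optimal inapproximability of target set selection under time windows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gargano, Hell, Peters and Vaccaro proved that target set selection with a fixed time window λ cannot be approximated within $2^{\log^{1-\varepsilon}n}$ unless NP has quasi-polynomial algorithms. We determine the approximability of the problem. For every fixed λ, approximation within $n^{1-\varepsilon}$ is NP-hard, and a polynomial-time algorithm with an effectively $o(n)$ ratio exists if and only if FPT = W[P]. The $n^{1-\varepsilon}$ bound also holds on planar graphs of maximum degree three and on graphs of treewidth two. On trees the problem has a 2-approximation, but it is NP-hard and has no PTAS (unless P = NP) for every λ ≥ 2. This corrects a previously claimed polynomial algorithm.

## 1. Introduction

A *network* is an undirected graph $G=(V,E)$ on $n$ vertices with thresholds $1\le t(v)\le\deg(v)$. Fix a window size $\lambda\ge1$. A set $S\subseteq V$ of *seeds* determines *firing times* $\tau:V\to\{0,1,\dots,\infty\}$ as follows.

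- Seeds have time 0.
- A vertex $u$ is *active* in round $r$ if $r-\lambda\le\tau(u)\le r-1$.
- A non-seed $v$ fires in the first round in which at least $t(v)$ of its neighbours are active.

The set $S$ is a *target set* if every vertex fires. Time Window Constrained Target Set Selection (TWC-TSS) [10] asks for a smallest target set. We write $\mathrm{opt}$ for its size. Classical Target Set Selection (TSS) is the case $\lambda=\infty$.

### Previous results

Gargano, Hell, Peters and Vaccaro [10, Theorem 1] showed that, for every fixed λ, TWC-TSS has no $O(2^{\log^{1-\varepsilon}n})$-approximation unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\mathrm{polylog}\,n})$. To my knowledge this is still the best bound stated for the problem. They also solved paths and rings, stated a polynomial algorithm for trees, and asked whether it extends to bounded treewidth.

For classical TSS the following are known.

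- Chen [5] proved the same $2^{\log^{1-\varepsilon}n}$ bound, even for bounded degree and thresholds at most two.
- Charikar, Naamad and Wirth [4] proved hardness $n^{1/2-\varepsilon}$ under a planted dense subgraph conjecture.
- Bazgan, Chopin, Nichterlein and Sikora [2] excluded every computable ratio depending only on $\mathrm{opt}$, unless FPT = W[P].
- The problem is solvable in time $n^{O(w)}$ on graphs of treewidth $w$ [3].

### New results

Throughout, λ is fixed and finite. We make no claim about classical TSS. **All our lower bounds hold with thresholds in $\{1,2\}$.**

The set $V$ is always an $n$-approximation. More generally, trying all sets of size at most $r$, and returning $V$ if none works, gives ratio $n/r$ in time $n^{r+O(1)}$. Our main theorem says that this is essentially optimal.

**Theorem 1.** Let $\lambda\ge1$.

- **(a)** For every $\varepsilon\in(0,1)$, it is NP-hard to distinguish $\mathrm{opt}\le n^{\varepsilon}$ from $\mathrm{opt}\ge n/(2\lambda+7)$.
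- **(b)** TWC-TSS has a polynomial-time $n/g(n)$-approximation for some computable, nondecreasing, unbounded $g$ if and only if FPT = W[P].
- **(c)** Under the Exponential Time Hypothesis (ETH), no algorithm takes a network and an integer $r\le n$ and finds an $(n/r)$-approximation in time $f(r)\,n^{o(r)}$, for any computable $f$.

**Theorem 2.** Let $\lambda\ge1$ and $\varepsilon\in(0,1/2)$. It is NP-hard to distinguish $\mathrm{opt}\le n^\varepsilon$ from $\mathrm{opt}\ge n^{1-\varepsilon}$ on each of the following classes:

- **(a)** bipartite graphs that become forests when one vertex is deleted, and hence have treewidth at most two;
- **(b)** planar bipartite graphs of maximum degree three.

Part (a) answers the treewidth question of [10] negatively, unless P = NP. Degree three is the least possible, by the results of [10] on paths and rings. Treewidth two is the least possible by the next theorem.

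**Theorem 3.** On trees, TWC-TSS has a linear-time 2-approximation for every λ, and is polynomial for $\lambda=1$. There is a constant $\gamma>0$ such that, for every $\lambda\ge2$, it is NP-hard to approximate on trees within $1+\gamma$.

The case $\lambda=1$ is essentially the algorithm of [10]. The last assertion contradicts [10, Theorem 4] for $\lambda\ge2$, unless P = NP. Section 6 identifies the error in that proof.

### Method

A time window lets a small gadget test whether a vertex fires *late*. With many copies of the test, every small target set must make that vertex late. We then design networks in which lateness certifies a solution of a hard problem, however many seeds are used. Theorems 1 and 2 need no PCP machinery.

The diode in Section 3 is a variant of Chen's directed-edge gadget [5], made robust against seeds placed inside it. Feeding the output back into the network follows [2, 5]. The hardness of late activation in the classical model is studied in [11]. The scheduling problem behind Section 6 is that of short tasks with few starting times [12].

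## 2. Tools

Call a vertex *light* if its threshold is 1 and *heavy* if its threshold is 2. Two finite times are *close* if they differ by less than λ. The following facts hold for every seed set.

**(F1)** If $v$ is light and $u$ is a neighbour, then $\tau(v)\le\tau(u)+1$.

**(F2)** If $0<\tau(v)=r<\infty$, then some neighbour of $v$ has time $r-1$. Otherwise all neighbours active in round $r$ were already active in round $r-1$. Hence there is a path $v=v_r,\dots,v_0$ with $\tau(v_j)=j$. We call it a *trace* of $v$. It ends at a seed.

**(F3)** If a heavy vertex has two neighbours with close times, it fires at most one round after the later of them. Conversely, a heavy non-seed that fires has two earlier neighbours with close times. In particular, a heavy non-seed of degree two can fire only after both its neighbours, so it affects no other vertex.

**(F4)** If $G$ is connected, $S\neq\emptyset$, and all vertices of threshold at least 2 fire, then $S$ is a target set. This follows from (F1).

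**(F5)** If a vertex $u$ and a heavy vertex $b$ have three common light neighbours of degree two, then $\tau(b)\le\tau(u)+2$. Indeed, two of the three are both seeds or both non-seeds. These two have the same time, which is at most $\tau(u)+1$. Now apply (F3).

### Release gadgets

A *$(T,N)$-release gadget* at $v$ consists of a new light vertex $c$ and $N$ internally disjoint paths
$$c,\ q_1,\dots,q_L,\ p,\ v,\qquad L=T+\lambda-1.$$
The vertices $q_j$ are light and $p$ is heavy. The gadget has $1+N(T+\lambda)$ new vertices.

**Lemma 4.** Every target set of size less than $N$ has $\tau(v)\ge T$. If $c$ is the only seed in the gadget, then the gadget does not affect the rest of the network, and it fires completely when $\tau(v)=T$.

*Proof.* If $|S|<N$, some path has no internal seed. On that path $p$ fires after $q_L$, so a trace of $q_L$ runs back to $c$. Thus $\tau(q_L)\ge L$. By (F3), $\tau(v)\ge L-\lambda+1=T$.

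If $c$ is the only seed in the gadget, every $q_L$ fires at time $L$, which is close to $T$. The second statement follows from (F3). ∎

### Deadline gadgets

Let $v$ be light and $D\ge\lambda$. A *$D$-deadline gadget* at $v$ is a pendant path $q_0,\dots,q_L,p,v$ with $L=D-\lambda+1$. Again the $q_j$ are light and $p$ is heavy.

**Lemma 5.** Every target set has $\tau(v)\le D$. If $\tau(v)\ge2$, no trace of $v$ enters the gadget. If $q_0$ is the only seed in the gadget, then the gadget does not affect the rest of the network, and it fires completely when $\tau(v)=D$.

*Proof.* If $p$ is a seed, then $\tau(v)\le1$. Otherwise $p$ fires after both $v$ and $q_L$. Then no trace of $v$ enters the gadget, and a trace of $q_L$ stays within $q_0,\dots,q_L$. So $\tau(q_L)\le L$, and (F3) gives $\tau(v)\le L+\lambda-1=D$. The last statement follows from (F3), since $L$ and $D$ are close. ∎

## 3. General graphs

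Weighted Monotone Circuit Satisfiability asks whether a circuit of AND and OR gates, without constants, has a satisfying assignment with at most $k$ true inputs. It is W[P]-complete with parameter $k$ [1]. It contains Dominating Set, with the same $k$, as a special case. We may assume that $k$ is at most the number of inputs.

**Proposition 6.** Given such an instance $(C,k)$ and an integer $N\ge1$, one can construct in time polynomial in $|C|+N$ a network with thresholds in $\{1,2\}$ such that:

- $n=n_0+(2\lambda+6)N$, where $n_0=|C|^{O(1)}$ does not depend on $N$;
- for a yes-instance, $\mathrm{opt}\le k+1$;
- for a no-instance, $\mathrm{opt}\ge N$.

### Diodes

A *diode from $u$ to $v$* has four new *inner* vertices: a heavy *valve* $b$ adjacent to $v$, and three light *middle* vertices, each adjacent to $u$ and $b$.

**Lemma 7.** For a diode from $u$ to $v$:

1. Always $\tau(b)\le\tau(u)+2$.
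2. If no inner vertex is a seed, the middle vertices have time $\tau(u)+1$ and the valve has time $\tau(u)+2$.
3. If $\tau(v)\ge\lambda$, every inner vertex with finite time at least 3 fires after $u$.

*Proof.* Part 1 is (F5). In part 2, the valve needs an earlier middle vertex, so the middle vertices can be triggered only by $u$.

For part 3, if $\tau(b)\le1$ then all inner vertices fire by time 2. Otherwise $b$ is not a seed, and at most one middle vertex is a seed. Consider an earliest non-seed inner vertex to fire. It is not $b$, because the only earlier neighbours of $b$ would then be a seeded middle vertex and $v$, whose times are not close. So it is a middle vertex triggered by $u$. Hence every non-seed inner vertex that fires does so after $u$. ∎

### Construction

First replace each input $x_j$ of $C$ by the OR of $k$ new inputs $x_{1,j},\dots,x_{k,j}$. Let $X_i=\{x_{i,j}\}_j$. The question becomes whether some satisfying assignment has at most one true input in each $X_i$.

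Make all fan-ins at most two, with AND gates of fan-in exactly two. Insert OR gates of fan-in one so that the circuit is layered. Inputs are at level 0, every wire goes up one level, and the output gate $z$ is at a level $\Lambda\ge1$. A *node* is an input or a gate.

Set $R=\lambda+3$ and $T=R+3$. The *main* vertices of the network are:

- the nodes, with AND gates heavy and all other nodes light;
- heavy *guards* $y_1,\dots,y_k$;
- a light *alarm* $o$.

Add the following.

1. For each wire from $u$ to $v$, a diode from $u$ to $v$.
2. A diode from every node to $o$.
3. Two *feedback* diodes from $z$ to each other node and to each guard.
4. For each input $x$, a *fuse*: a path of $R$ new light vertices attached to $x$. Its far end $x^*$ is at distance $R$ from $x$ along the path.
5. Edges from $y_i$ to $o$ and to $x^*$ for every $x\in X_i$.
6. A $(T,N)$-release gadget at $o$.

Since $T+\lambda=2\lambda+6$, the size is as claimed.

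### Completeness

Take a satisfying assignment with at most one true input in each $X_i$. Seed $x^*$ for every true input $x$, and seed the vertex $c$ of the release gadget.

Ignore the feedback diodes for the moment. By Lemmas 4 and 7(2), the process outside the release gadget is as follows.

- The seeded fuses fire one vertex per round, so the true inputs fire at time $R$.
- By induction on $j$, the true nodes of level $j$ fire at time $R+3j$. Their outgoing diodes fire in the next two rounds.
- The alarm fires at time $R+3=T$, since at least one input is true.
- Nothing else fires. In particular, the fired neighbours of a guard are at most one seed and $o$, and the times 0 and $T$ are not close.

So $z$ fires at time $R+3\Lambda\ge T$. By Lemma 7(2), restoring the feedback diodes changes nothing up to that time. All their valves then fire together, so every node and every guard fires. Consequently every valve fires. The release gadget fires by Lemma 4. By (F4), we have a target set of size at most $k+1$.

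### Soundness

Let $S$ be a target set with $|S|<N$. Lemma 4 gives $\tau(o)\ge T$. For every node $u$, Lemma 7(1) and (F1) give $\tau(o)\le\tau(u)+3$. Also $\tau(o)\le\tau(y_i)+1$. Therefore
$$\tau(v)\ge R\quad\text{for every main vertex }v.\tag{1}$$

By (1) and (F1), the only possible seed on the fuse of $x$ is $x^*$. Declare $x$ true exactly when $x^*\in S$. Each $X_i$ contains at most one true input, since otherwise $y_i$ would fire by time 1.

Suppose this assignment makes $z$ false. Call a vertex *bad* if it is a false node, a guard, or a vertex on the fuse of a false input. No bad vertex is a seed. Let $v$ be an earliest bad vertex to fire, and let $r=\tau(v)$. All neighbours of a bad fuse vertex are bad, so $v$ is a main vertex. By (1), $r\ge R$.

Every vertex active in round $r$ has time at least $R-\lambda=3$. By (1) and Lemma 7(3), if an inner vertex of a diode is active in round $r$, then the diode starts at a node that fired before time $r$. By the choice of $v$, that node is true, so it is neither $v$ nor $z$. Thus the only diode vertices that can help $v$ fire are valves of wires from true nodes into $v$. There are three cases.

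- If $v$ is a false gate, there are fewer than $t(v)$ such valves.
- If $v$ is a false input, there are none. Its fuse neighbour is bad, so it has not fired earlier.
- If $v$ is a guard, there are none. Its other earlier neighbours are at most one seed and $o$, whose times are not close.

In each case $v$ cannot fire in round $r$, a contradiction. So the assignment satisfies the circuit. This proves Proposition 6. ∎

### Proof of Theorem 1

Put $K=2\lambda+7$. We always take $N\ge n_0$, so that $N\le n\le KN$.

**(a)** Take $N=\max\{n_0,(k+1)^{\lceil1/\varepsilon\rceil}\}$ in Proposition 6.

**(b)** Suppose such an approximation algorithm exists. Given $(C,k)$, let $N$ be the least integer with $N\ge n_0$ and $g(N)>K(k+1)$. Then $N$ is at most $n_0$ plus a computable function of $k$. On a yes-instance, the algorithm returns a set of size at most
$$(k+1)\,n/g(n)<n/K\le N.$$
On a no-instance, it returns a set of size at least $N$. So a W[P]-complete problem is in FPT.

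Conversely, suppose FPT = W[P]. Consider the problem of deciding whether a given set extends to a target set of size at most $k$. It is solvable in polynomial time with $O(k\log n)$ nondeterministic bits, so it lies in W[P] [9]. By adding one vertex at a time, we can therefore find a target set of size at most $k$, if one exists, in time $f(k)n^a$. Here $a$ is a constant and $f$ is computable and strictly increasing.

Run this procedure for each $k\le n$, stopping each run after $n^{a+1}$ steps. Return the smallest target set found, or $V$ if none is found. Let
$$g(n)=\max\bigl(\{1\}\cup\{k\le n:f(k)\le n\}\bigr).$$
This function is computable, nondecreasing and unbounded. If $\mathrm{opt}<g(n)$, the answer is optimal. Otherwise its ratio is at most $n/g(n)$.

**(c)** Under ETH, Dominating Set on $m$ vertices cannot be solved in time $f(k)m^{o(k)}$ [6]. Take $r=K(k+1)+1$ and $N=\max\{n_0,r\}$. Then $n=m^{O(1)}$ and $r=O(k)$. As in (b), an $(n/r)$-approximation decides the instance. ∎

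## 4. Treewidth two

The remaining reductions use a standard reformulation of satisfiability. Given a CNF formula with no repeated literal in a clause, form disjoint *classes* of *elements*:

- for each variable, a class consisting of its two literals;
- for each clause, a class consisting of its literal occurrences.

A *conflict* is a pair consisting of a literal and one of its occurrences. A *selection* chooses one element from each class. Interpret chosen literals as false and chosen occurrences as true. Then the formula is satisfiable if and only if there is a conflict-free selection.

Let $k$ be the number of classes, and let $e_1,\dots,e_m$ be the conflicts.

### Proof of Theorem 2(a)

**Construction.** Let $\ell=2\lambda(m+1)$. Create a heavy vertex $h$ with an $(\ell+2,N)$-release gadget. For each class $i$, create:

- a light vertex $z_i$ with an $\ell$-deadline gadget;
- three light vertices, each adjacent to $z_i$ and $h$;
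- for each element of the class, a light path of length $\ell$ starting at $z_i$.

We call this path the element's *leg*, and its far end the *tip*. For each conflict $e_j$, and on the legs of both its elements, join $h$ to the vertex at distance $2\lambda j-1$ from the tip. Call these vertices *taps*.

Deleting $h$ leaves a forest of subdivided stars. In each star, the distances from the centre to the neighbours of $h$ all have the same parity. So the graph is bipartite.

**Completeness.** Given a conflict-free selection, seed the $k$ chosen tips. Also seed one vertex in each of the $k+1$ gadgets, as in Lemmas 4 and 5.

Until $h$ fires, the stars evolve independently. The neighbours of $h$ that fire by time $\ell$ are the taps on chosen legs. Their times have the form $2\lambda j-1$, and each $j$ occurs at most once because the selection is conflict-free. No two of these times are close, so $h$ does not fire by time $\ell+1$.

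Hence each $z_i$ fires at time $\ell$, and $h$ fires at time $\ell+2$. All gadgets fire, and (F4) gives $\mathrm{opt}\le2k+1$.

**Soundness.** Let $S$ be a target set with $|S|<N$. Lemma 4 gives $\tau(h)\ge\ell+2$, so (F5) gives $\tau(z_i)\ge\ell$. By Lemma 5, $\tau(z_i)=\ell$.

A trace of $z_i$ avoids $h$ and the deadline gadget. It also avoids the three common neighbours of $z_i$ and $h$, because it would have to continue from there to $h$. So it runs down a leg to the tip. Select that leg's element. Every vertex on the leg has time equal to its distance from the tip.

If two selected elements formed the conflict $e_j$, then $h$ would have two neighbours of time $2\lambda j-1$. This would give $\tau(h)\le2\lambda j<\ell$, a contradiction. So the formula is satisfiable.

**The gap.** We have $N\le n\le N(k+m)^{O(1)}$. Take $N=(k+m)^a$ for a sufficiently large constant $a=a(\varepsilon,\lambda)$. Then $2k+1\le n^\varepsilon$ and $N\ge n^{1-\varepsilon}$. ∎

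## 5. Planar graphs of maximum degree three

With bounded degree, our release gadget loses an additive $\log N$ in precision. The reduction is designed to tolerate this loss.

Let $N=2^d$ with $d\ge1$, and let $U$ be the least even integer with $U\ge d+\lambda+4$. For $T\ge d+3$, a *binary $T$-release gadget* at a light vertex $v$ has these parts:

- a *near* and a *far* complete binary tree, both light and of depth $d$;
- an edge from the near root to $v$;
- a light *tail*, which is a path of length $8U$ starting at the far root;
- for each $j\le N$, a path from the $j$th far leaf to the $j$th near leaf with internal vertices $q_1,\dots,q_L,p$, where $L=T+\lambda+d$, the $q$'s are light and $p$ is heavy.

The gadget is planar and bipartite and has maximum degree three.

**Lemma 8.** For every target set of size less than $N$, we have $\tau(v)\ge T$, and no trace of $v$ enters the gadget. For each $\theta\in[T+d,8U]$, one seed can be placed in the gadget so that the gadget does not affect the rest of the network and fires completely when $\tau(v)=\theta$.

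*Proof.* Some connecting path has no internal seed. As in Lemma 4, its near leaf has time at least $L-\lambda+1$. By (F1), this time is at most $\tau(v)+d+1$. Hence $\tau(v)\ge T$.

A seed in the near tree or at a vertex $p$ would give $\tau(v)\le d+2<T$. So there is no such seed, and every $p$ fires after its near leaf. A trace of $v$ entering the near tree could therefore neither end there nor leave it.

For the last statement, seed the tail at distance $\theta-T-d$ from the far root. Every $q_L$ then fires at time $\theta+\lambda+d$. If $\tau(v)=\theta$, every near leaf fires at time $\theta+d+1$. These times are close, and (F3) applies. ∎

### Proof of Theorem 2(b)

Satisfiability is NP-complete for formulas with a planar incidence graph in which each clause has two or three literals, and each variable occurs three times, twice with one sign and once with the other [7]. Form the classes and conflicts of such a formula.

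**Construction.** For each class $i$, build a light tree whose root $z_i$ has one child. Its leaves, the *tips*, correspond to the elements of the class and lie at depth $4U$. The tree has a binary branching at depth 1 and, if there are three elements, another at depth 2. Distinct tips are at distance $8U-2$ in a variable tree, and at distance $8U-2$ or $8U-4$ in a clause tree.

Attach to $z_i$ a $4U$-deadline gadget and a binary $(4U-d)$-release gadget.

For each element, mark one *tap* for each conflict containing it, on the path from its tip to the root.

- For a literal, the one or two taps are at distinct distances in $\{U,2U\}$ from the tip.
- For an occurrence, the single tap is at distance $3U$ from the tip.

For each conflict, add a heavy vertex $e$ adjacent to its two taps and to a new light vertex $o_e$. Attach to $o_e$ a pendant light path of length $8U$ and a binary $4U$-release gadget.

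The maximum degree is three. The graph is bipartite, because all taps have even depth and all gadgets are bipartite and attached by bridges.

For planarity, start from a plane drawing of the incidence graph and replace each vertex by its class tree. At most three conflict edges leave each tree. Three edges have only two cyclic orders, which are mirror images, so the replacement can be drawn without crossings. Attaching planar graphs by bridges preserves planarity.

**Completeness.** Seed the tips of a conflict-free selection. If the class trees evolve independently, each root fires at time $4U$, and the taps fire at the following times.

| Tap of | Element chosen | Element not chosen |
|---|---|---|
| a literal | $U$ or $2U$ | $7U-2$ or $6U-2$ |
| an occurrence | $3U$ | $5U-2$ or $5U-4$ |

The two taps of a conflict $e$ have times differing by at least $U\ge\lambda$. At least one of its elements is not chosen. So the later tap time $\theta_e$ lies in $[5U-4,7U]\subseteq[4U+d,8U]$.

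Seed the pendant path of $o_e$ at distance $\theta_e$ from $o_e$. Then $e$ fires at time $\theta_e+1$, after all three of its neighbours. Thus the class trees do evolve independently. By Lemmas 5 and 8, one seed per gadget makes all gadgets fire. By (F4), $\mathrm{opt}\le3k+2m$.

**Soundness.** Let $S$ be a target set with $|S|<N$. Lemmas 5 and 8 give
$$4U-d\le\tau(z_i)\le4U,\qquad\tau(o_e)\ge4U.$$
By (F1), no conflict vertex $e$ is a seed.

A trace of $z_i$ does not enter either gadget at $z_i$. Nor can it pass from a tap to a conflict vertex $e$. If it did, $e$ would fire before both that tap and $o_e$, and so would have at most one earlier neighbour.

The trace therefore descends the class tree for at least $4U-d$ steps, ending within distance $d$ of a tip. Select that tip's element. The trace passes through all taps of this element, so a tap at distance $a$ from the tip has time in $[a-d,a]$.

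Suppose two selected elements form a conflict $e$. Its three neighbours then have times in
$$[U-d,\,2U],\qquad[3U-d,\,3U],\qquad[4U,\infty),$$
respectively. Since $U-d\ge\lambda$, no two of these times are close. So $e$ never fires, a contradiction. Hence the formula is satisfiable.

**The gap.** We have $N\le n=O((k+m)N\log N)$. Take $N$ to be the least power of two above $(k+m)^a$, for a sufficiently large constant $a$. Then $3k+2m\le n^\varepsilon$ and $N\ge n^{1-\varepsilon}$. ∎

## 6. Trees

We now prove Theorem 3.

### A 2-approximation

Let $H=\{v:t(v)\ge2\}$. If $H$ is empty, any single vertex is an optimal target set. Otherwise $H$ is a target set by (F4).

Let $S$ be an optimal target set. Every non-seed $v$ has at least $t(v)$ edges to earlier neighbours, and no edge is counted at both ends. Hence
$$n-|S|+|H\setminus S|\le\sum_{v\notin S}t(v)\le n-1.$$
It follows that $|H|\le2|S|-1$.

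### The case λ = 1

We restate the dynamic program of [10]. By induction on time, a labelling $\sigma:V\to\{0,\dots,n-1\}$ gives the firing times of a target set if and only if every vertex $v$ with $\sigma(v)=r>0$ has:

- at least $t(v)$ neighbours labelled $r-1$;
- fewer than $t(v)$ neighbours labelled $j$, for each $j<r-1$.

Root the tree. Let $F(v,r,r')$ be the least number of zeros in a labelling of the subtree of $v$ that satisfies these conditions, given that $v$ has label $r$ and its parent has label $r'$. At the root, omit $r'$.

To compute $F(v,r,r')$, assign to each child $w$ a label $j$ at cost $F(w,j,r)$, and add 1 if $r=0$. The only constraints are lower and upper bounds on the number of children receiving each single label. This is a minimum-cost flow problem, so the whole table can be computed in polynomial time.

### Why this fails for λ ≥ 2

For larger λ, the constraints concern overlapping windows of labels. Lemma 4 of [10] asserts that the resulting matrix is totally unimodular. It is not.

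Take two children $w,w'$. Take the assignment row of $w$ and the rows of the windows $[0,\lambda-1]$ and $[1,\lambda]$. Take the columns "$w$ at time 0", "$w$ at time λ" and "$w'$ at time 1". The resulting submatrix is
$$\begin{pmatrix}1&1&0\\-1&0&-1\\0&-1&-1\end{pmatrix},$$
and its determinant is $-2$.

### Hardness for λ ≥ 2

**The source problem.** For 3-CNF formulas in which each variable occurs five times, it is NP-hard to distinguish satisfiable formulas from those in which every assignment violates a fixed positive fraction of the clauses [8].

Replace each variable by five copies, one per occurrence, linked by a cycle of implications. Each literal now occurs at most twice. An assignment violating $s$ clauses of the new formula yields one violating at most $5s$ clauses of the old formula.

Form the $k$ classes of the new formula. Since $k$ is linear in the original number of clauses, there is an absolute constant $\delta\in(0,1)$ for which it is NP-hard to distinguish two cases: the formula is satisfiable, or every assignment violates at least $\delta k$ clauses.

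**Encoding elements as times.** Give the $j$th literal, for $j\ge1$, the number $8\lambda j$. Give its occurrences distinct numbers from $\{8\lambda j-(\lambda-1),\ 8\lambda j+(\lambda-1)\}$.

Because $2\lambda-2\ge\lambda$, two distinct elements have close numbers exactly when they conflict. This is where we use $\lambda\ge2$.

Let $A_i$ be the set of numbers of class $i$. Then $|A_i|\le3$, its members exceed $7\lambda$, and distinct members differ by more than $6\lambda$. Put $T=\lambda+1+\max\bigcup_iA_i$.

**Clocks.** A *clock of length $L$* at a vertex $p$ is a new path $a,c,q_1,\dots,q_L$ with $q_L$ joined to $p$. The vertex $c$ is heavy and the others are light.

For any target set, either $c$ is a seed, or $c$ fires after both its neighbours. In the second case the leaf $a$ is a seed. So every clock contains a seed in $\{a,c\}$. Moreover:
$$\text{if a clock has exactly one seed and }\tau(q_L)<\tau(p),\text{ then }\tau(q_L)=L.\tag{2}$$
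Indeed, a trace of $q_L$ then stays in the clock and ends at $a$ or $c$. It cannot end at $a$, because then the non-seed $c$ would fire before $q_1$.

The number of *extra* seeds in a part of the tree is its number of seeds minus its number of clocks.

**Checkers.** Let $\mathcal L$ be a set of positive integers, no two of them close. An *$\mathcal L$-checker* at $w$ is a new heavy neighbour $p$ of $w$, with one clock at $p$ of each length in $\mathcal L$. It is *clean* if it has no extra seed.

In a clean checker $p$ is not a seed. By (2), the two earlier neighbours of $p$ provided by (F3) cannot both be clock ends. So for a target set, a clean checker guarantees that
$$\tau(w)<\tau(p),\quad\text{and }\tau(w)\text{ is close to some }L\in\mathcal L.\tag{3}$$

**The tree.** Start with a heavy vertex $h$. Attach to it two clocks of length $T-1$, and $2k$ checkers with $\mathcal L=\{T+\lambda-1\}$.

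For each class $i$, add a *branch* consisting of:

- a light neighbour $w_i$ of $h$;
- a pendant light path of length $T$ at $w_i$;
- two checkers at $w_i$ with $\mathcal L=A_i-(\lambda-1)$;
- two checkers at $w_i$ with $\mathcal L=A_i+(\lambda-1)$.

The tree has polynomial size. Its number of clocks is
$$B=2+2k+4\sum_i|A_i|\le16k.$$

**Completeness.** Let $\alpha_i\in A_i$ be the numbers of a conflict-free selection. Seed $c$ in every clock, and seed the pendant path of $w_i$ at distance $\alpha_i$ from $w_i$.

No checker vertex $p$ can be triggered by its clocks alone, so each fires only after the vertex it checks. No two of the times $\alpha_i$ are close, and all are at most $T-1-\lambda$. Hence $w_i$ fires at time $\alpha_i$, and $h$ fires at time $T$, triggered by its two clocks.

Every checker has a clock whose length is close to the time of the checked vertex. So every checker vertex $p$ fires. By (F4), $\mathrm{opt}\le B+k$.

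**Soundness.** Suppose every assignment violates at least $\delta k$ clauses, and let $S$ be a target set.

If $\tau(h)<T$, then by (3) no checker at $h$ is clean, so $|S|\ge B+2k$. Assume from now on that $\tau(h)\ge T$.

Suppose branch $i$ has at most one extra seed. Then it has a clean checker of each kind. By (3), there are $\alpha,\alpha'\in A_i$ with
$$\tau(w_i)\in[\alpha-2\lambda+2,\ \alpha]\cap[\alpha',\ \alpha'+2\lambda-2].$$
This gives $|\alpha-\alpha'|\le4\lambda-4$. Hence $\alpha=\alpha'$ and $\tau(w_i)=\alpha\in A_i$.

Every branch has at least one extra seed. If branch $i$ had none, then $\tau(w_i)<T\le\tau(h)$ by the previous paragraph, and all four of its checkers would be clean. A trace of $w_i$ would then have to end on its pendant path, at an extra seed.

Call a class *exceptional* if its branch has at least two extra seeds, and let $s$ be the number of exceptional classes. Then $|S|\ge B+k+s$.

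In each other class, select the element numbered $\tau(w_i)$. No two selected elements conflict, since otherwise (F3) would give $\tau(h)<T$. Make the selected literals false, and assign the exceptional variables arbitrarily. Every violated clause is exceptional or contains an exceptional variable. Each variable occurs at most four times, so at most $4s$ clauses are violated. Thus $s\ge\delta k/4$.

In both cases $|S|\ge B+k+\delta k/4$. Since $B+k\le17k$, this is at least $(1+\delta/68)(B+k)$. Theorem 3 follows with any positive $\gamma<\delta/68$. ∎

## References

1. K. Abrahamson, R. Downey, M. Fellows. Fixed-parameter tractability and completeness IV: On completeness for W[P] and PSPACE analogues. *Ann. Pure Appl. Logic* 73 (1995), 235–276.
2. C. Bazgan, M. Chopin, A. Nichterlein, F. Sikora. Parameterized inapproximability of target set selection and generalizations. *Computability* 3 (2014), 135–145.
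3. O. Ben-Zwi, D. Hermelin, D. Lokshtanov, I. Newman. Treewidth governs the complexity of target set selection. *Discrete Optim.* 8 (2011), 87–96.
4. M. Charikar, Y. Naamad, A. Wirth. On approximating target set selection. *APPROX/RANDOM 2016*, LIPIcs 60, 4:1–4:16.
5. N. Chen. On the approximability of influence in social networks. *SIAM J. Discrete Math.* 23 (2009), 1400–1415.
6. J. Chen, X. Huang, I. Kanj, G. Xia. Strong computational lower bounds via parameterized complexity. *J. Comput. Syst. Sci.* 72 (2006), 1346–1367.
7. E. Dahlhaus, D. Johnson, C. Papadimitriou, P. Seymour, M. Yannakakis. The complexity of multiterminal cuts. *SIAM J. Comput.* 23 (1994), 864–894.
8. U. Feige. A threshold of ln n for approximating set cover. *J. ACM* 45 (1998), 634–652.
9. J. Flum, M. Grohe. *Parameterized Complexity Theory*, Chapter 3. Springer, 2006.
10. L. Gargano, P. Hell, J. Peters, U. Vaccaro. Influence diffusion in social networks under time window constraints. arXiv:1311.5193. Journal version: *Theoret. Comput. Sci.* 584 (2015). Statement numbers and the discussion of proofs refer to the arXiv version.
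11. L. Keiler, C. V. G. C. Lima, A. K. Maia, R. Sampaio, I. Sau. Target set selection with maximum activation time. *Discrete Appl. Math.* 338 (2023), 199–217.
12. F. Spieksma, Y. Crama. The complexity of scheduling short tasks with few starting times. Research report, University of Limburg, Maastricht, 1992.
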